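\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Br}{\mathsf{Br}}
\DeclareMathOperator{\Cl}{\mathsf{Cl}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
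\DeclareMathOperator{\Fib}{\mathsf{Fiber}}
\DeclareMathOperator{\type}{\mathsf{type}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Brauer classes of full exceptional collections]{Brauer classes of full exceptional collections\\ and the Jordan--H\"older property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a base scheme, each member of a full exceptional collection carries a Brauer class.
We show that the list of these classes is not an invariant of the category.
For every prime $p$ the list of their $p$-primary components is an invariant, and we prove that for Zariski locally
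trivial classes there are no other invariants, up to passing to a multiple and adding a common list.
In particular, an iterated Severi--Brauer scheme over a normal projective toric surface can have
two full exceptional collections with different Brauer classes.
The proof rests on a pair of full exceptional collections of length four which are matched by
different permutations modulo different primes, and on a nilpotence theorem for locally trivial relations.
The base has to be singular; the case of a field remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a connected quasi-projective scheme over a field $\kk$, and let $Y \to T$ be a smooth projective morphism.
The relative version of a full exceptional collection is a $T$-linear semiorthogonal decomposition
\begin{equation*}
\Perf(Y) = \langle \Perf(T,\xi_1),\dots,\Perf(T,\xi_n) \rangle, \qquad \xi_i \in \Br(T),
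\end{equation*}
into categories of twisted perfect complexes. We call it a {\sf full twisted exceptional collection}.
Severi--Brauer schemes have such collections \cite{Be,BS}, and over a nonclosed field their Brauer classes are studied as
invariants of the variety, see e.g.\ \cite{AB,BDM}. In this paper we ask how much the list $\xi_1,\dots,\xi_n$
depends on the collection.

The Jordan--H\"older property fails for general semiorthogonal decompositions \cite{BBS,K13}.
In those examples one of the two decompositions has a component which is not generated by exceptional objects.
This component may even be a phantom, as in \cite{Kr}, where it is detected by the height introduced in \cite{K15}.
When both decompositions are full exceptional collections, they need not be related by mutations \cite{CHS,No},
but over an algebraically closed field their components are trivially the same. Brauer classes give the first
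setting in which the question is not vacuous for full collections.

Noncommutative motives give a necessary condition. Over a field, Tabuada and Van den Bergh \cite{TV} proved that two lists
of Brauer classes have isomorphic motives if and only if for each prime $p$ the lists of their $p$-primary components
agree up to a permutation. The permutation may depend on $p$. For instance, if $\alpha$ and $\beta$ have coprime orders, then
the lists
\begin{equation}\label{basic}
(0,\ \alpha+\beta) \qquad\text{and}\qquad (\alpha,\ \beta)
\end{equation}
have the same motive. Mutations only permute Brauer classes, so they never realize~\eqref{basic}, and
we know of no earlier construction that realizes it by semiorthogonal decompositions.
Our main result does this when the classes are {\sf Zariski locally trivial}, i.e.\ vanish on the members of a Zariski open covering of $T$.

\begin{theorem}\label{main}
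Let $\xi = (\xi_1,\dots,\xi_n)$ and $\eta = (\eta_1,\dots,\eta_n)$ be lists of Zariski locally trivial classes in $\Br(T)$.
The following conditions are equivalent.
\begin{enumerate}
\item For every prime $p$ the lists of $p$-primary components of $\xi$ and $\eta$ agree up to a permutation.
\item There are an integer $N \ge 1$, a list $\zeta$ of Brauer classes, and a tower of Severi--Brauer schemes $Y \to T$,
such that $\Perf(Y)$ has two full twisted exceptional collections, whose classes are, up to order,
$(\xi^N,\zeta)$ and $(\eta^N,\zeta)$.
\end{enumerate}
\end{theorem}

Here $\xi^N$ is the list $\xi$ repeated $N$ times. The theorem applies to quite simple bases.

\begin{corollary}\label{toric}
Over any field there are a normal projective toric surface $T$ and a tower of Severi--Brauer schemes $Y \to T$
with two full twisted exceptional collections which have different numbers of members whose Brauer class has order $6$.
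\end{corollary}

Theorem~\ref{main} also gives relations in the Grothendieck ring $K_0^{(2)}(T)$ of smooth and proper $T$-linear categories
modulo semiorthogonal decompositions \cite{BLL,Ta}.

\begin{corollary}\label{k2}
If $\alpha,\beta \in \Br(T)$ are Zariski locally trivial and have coprime orders, then
\begin{equation*}
[\Perf(T)] + [\Perf(T,\alpha+\beta)] - [\Perf(T,\alpha)] - [\Perf(T,\beta)]
\end{equation*}
is a torsion element of $K_0^{(2)}(T)$.
\end{corollary}

The proof has three steps. First, for coprime integers $a,b$ we construct a category over~$\kk$ with two full
exceptional collections of length four, such that one member of the second collection is congruent modulo $a$ to one member of
the first, and modulo $b$ to another. Second, we put this pair over an open set $U \subset T$ on which $\alpha$ and $\beta$ vanish.
The congruences are exactly what Thomason's criterion requires to extend it to $T$ with prescribed Brauer classes.
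The result is a functor between two categories with full twisted exceptional collections which is an equivalence over $U$.
Third, from two such functors we make a new one which is an equivalence over the union of the two open sets, at the cost of multiplying
the corresponding elements of the group ring $\ZZ[\Br(T)]$. So a power of the relation~\eqref{basic} holds on all of $T$, and
it remains to note that the rational group ring of a finite abelian group has no nilpotents.
The third step imitates the usual proof that classes of rank zero in $K_0(T)$ are nilpotent, and uses
the lax pullback of a square of categories in the way of Land and Tamme~\cite{LT}. The passage from categories to towers follows Orlov~\cite{Or}.

These results fall short of the problem which motivated them. Dubrovin's conjecture predicts that a smooth projective
complex variety with a full exceptional collection is rationally connected, see \cite[Conjecture~1.10]{LZZ}.
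A Dolgachev surface with two coprime multiplicities is obtained from its rational Jacobian by twisting with the sum of two classes of coprime orders,
each of which alone produces a rational surface. This suggests that a realization of~\eqref{basic} over a {\em smooth} base would be
a way to disprove the prediction. We do not obtain such a realization, and we neither prove nor disprove either conjecture.
On a regular scheme every Zariski locally trivial Brauer class is zero, so Theorem~\ref{main} has content only for singular~$T$.
In particular, it does not settle the Jordan--H\"older question over a field. We also do not know whether one can take $N=1$.

\section{Preliminaries}

\subsection{Linear categories}

A {\sf $T$-linear category} is a small idempotent complete pretriangulated DG-category which is a module over $\Perf(T)$.
Functors and semiorthogonal decompositions are $T$-linear, and tensor products are taken over $\Perf(T)$.
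For an open $U \subset T$ we write $\CC_U = \CC \otimes \Perf(U)$.
All our categories are smooth and proper over their base. We use the following standard facts, see \cite{Pe}.

Every functor $f$ between smooth and proper categories has a left adjoint and a right adjoint~$f^!$, and
their formation commutes with base change. Components of a semiorthogonal decomposition are smooth and proper,
and they can be mutated. Semiorthogonal decompositions are compatible with base change and with tensor products.
An object which vanishes on the members of an open covering is zero. Applying this to the cones of the unit and the counit,
we see that a functor which is an equivalence over $U_1$ and over $U_2$ is an equivalence over $U_1 \cup U_2$.

The category $\CC_U$ is the idempotent completion of a Verdier quotient of $\CC$. This holds for $\CC = \Perf(T)$ by \cite{TT}, and is preserved
by tensoring with $\CC$. Thomason's classification of dense subcategories~\cite{Th} then gives the following criterion.

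\begin{lemma}\label{thomason}
An object of $\CC_U$ is isomorphic to the restriction of an object of $\CC$ if and only if its class lies in the image of $K_0(\CC) \to K_0(\CC_U)$.
\end{lemma}

\subsection{Gluing}

The {\sf gluing} $\CA \times_\phi \CB$ along a functor $\phi \colon \CB \to \CA$ is the category of triples
$(A,B,u)$ with $u \colon A \to \phi(B)$. Its complexes of morphisms are
\begin{equation}\label{hom}
\Fib\big( \Hom^\bullet(A,A') \oplus \Hom^\bullet(B,B') \to \Hom^\bullet(A,\phi(B')) \big).
\end{equation}
It is smooth and proper, and it has a semiorthogonal decomposition $\langle \CA,\CB \rangle$ in which
$\Hom^\bullet(A,B) = \Hom^\bullet(A,\phi(B))[-1]$; see \cite{KL,LS,Or}.
Shifting $\phi$ does not change the gluing up to equivalence.

Given functors $j \colon \CA \to \CC$ and $i \colon \CB \to \CC$, we can use the counit $jj^! \to \id$ to define a functor
\begin{equation}\label{taut}
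\CA \times_{j^! i} \CB \to \CC, \qquad (A,B,u) \mapsto \Fib(j(A) \to i(B)).
\end{equation}
If $j$ and $i$ are the embeddings of the components of a decomposition $\CC = \langle \CA,\CB \rangle$, then~\eqref{taut} is an equivalence.

\subsection{Twisted exceptional collections}

We write $\Br(T)$ for the group of classes of Azumaya algebras. By Gabber's theorem \cite{dJ} it is the torsion
subgroup of $H^2_{\text{\'et}}(T,\mathbb{G}_m)$. Put $\CL_\xi = \Perf(T,\xi)$.
Then $\CL_\xi \otimes \CL_\eta \simeq \CL_{\xi+\eta}$, and functors $\CL_\xi \to \CC$ are the same as objects of $\CC \otimes \CL_{-\xi}$, see \cite{To}.

\begin{lemma}\label{rank}
Let $\xi \in \Br(T)$ have order $n$.
\begin{enumerate}
\item If a $\xi$-twisted perfect complex has rank $r$, then $r\xi = 0$.
\item There is a $\xi$-twisted perfect complex of positive rank $a$ such that every prime divisor of $a$ divides $n$.
\end{enumerate}
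\end{lemma}
\begin{proof}
The determinant of a complex of rank $r$ is an $r\xi$-twisted line bundle, which proves (1).
Part (2) is known \cite{AW}, and here is a proof. Let $V$ be a $\xi$-twisted vector bundle of rank $r>0$, let $\ell$ be a prime not dividing $n$,
and let $s$ be the largest power of $\ell$ dividing $r$. Then $\binom{r}{s}$ is prime to $\ell$.
If $m \ge 1$ and $ms \equiv 1 \bmod n$, then $(\Lambda^s V)^{\otimes m}$ is a $\xi$-twisted bundle of rank prime to $\ell$.
The ranks of twisted perfect complexes form a subgroup of $\ZZ$, and we take for $a$ its positive generator.
\end{proof}

In particular, $\CL_\xi \simeq \CL_\eta$ implies $\xi = \eta$, since the kernel of an equivalence has rank $\pm 1$.

\begin{definition}
A {\sf full twisted exceptional collection} in $\CC$ is a semiorthogonal decomposition
$\CC = \langle \CL_{\xi_1},\dots,\CL_{\xi_n} \rangle$. Its {\sf type} is the element $\sum_i [\xi_i]$ of the group ring $\ZZ[\Br(T)]$.
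\end{definition}

If $\CA$ and $\CB$ have such collections, then so do $\CA \times_\phi \CB$ and $\CA \otimes \CB$.
Their types are the sum and the product of the given types.

\section{Two collections of length four}

In this section the base is $\kk$. We fix coprime integers $a,b \ge 2$ and put $d = ab$.
The Euler form is denoted by $\chi$.

\subsection{An exceptional object with prescribed congruences}

\begin{proposition}\label{object}
There are a smooth and proper category $\CT$ with a full exceptional collection $(E_0,E_1,E_2)$ and an exceptional object $Q \in \CT$,
such that $\chi(E_i,E_j) \equiv \delta_{ij} \bmod d$, and in $K_0(\CT)$ one has
\begin{equation*}
[Q] \equiv [E_1] \bmod a, \qquad [Q] \equiv [E_2] \bmod b.
\end{equation*}
\end{proposition}

The construction takes the rest of this subsection. Choose positive integers $x_1,x_2$ with
\begin{equation*}
x_1 \equiv 1 \bmod a^2, \qquad x_1 \equiv 0 \bmod b^2, \qquad x_2 \equiv 0 \bmod a^2, \qquad x_2 \equiv 1 \bmod x_1.
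\end{equation*}
Then $x_1$ and $x_2$ are coprime and $x_2 \equiv 1 \bmod b^2$.
Let $X_1,X_2$ be vector spaces of dimensions $x_1,x_2$, and let $H = \Hom(X_1,X_2)$.
Let $\CD$ be the bounded derived category of representations $H \otimes M_1 \to M_2$ of the Kronecker quiver with arrow space $H$.
We denote the simple representations by $S_1,S_2$ and the indecomposable projectives by $P_1,P_2$, so that
$\Hom(P_i,M) = M_i$ and $\Hom(P_2,P_1) = H$. The pair $(S_1,S_2)$ is a full exceptional collection, and $\chi(S_1,S_2) = -x_1x_2$ is divisible by $d$.

Let $X$ be the tautological representation $H \otimes X_1 \to X_2$. Its only endomorphisms are scalars.
Hence the space $\fm = \Ext^1(X,X)$ has dimension
\begin{equation*}
1 - \chi(X,X) = (x_1^2-1)(x_2^2-1) \equiv 0 \bmod d^2.
\end{equation*}

\begin{lemma}\label{g0}
There is an object $G_0 \in \CD$ such that $\Hom^\bullet(G_0,X)$ is one-dimensional, spanned by a morphism $g \colon G_0 \to X$, and
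composition with $g$ gives a surjection $\Hom(X,G_0[1]) \to \fm$.
\end{lemma}
\begin{proof}
Choose positive $n,m$ with $nx_1 - mx_2 = 1$ and $n \ge x_1$. Choose $v \in X_1^{\oplus n}$ whose coordinates span $X_1$,
and a surjection $\lambda \colon X_1^{\oplus n} \to X_2^{\oplus m}$ with kernel $\kk v$.
The entries of $\lambda$ lie in $H$, so it defines a morphism $P_2^{\oplus m} \to P_1^{\oplus n}$. Let $G_0$ be its cone.
Then $\Hom^\bullet(G_0,X)$ is computed by $\lambda$, so it is spanned by the morphism $g$ given by $v$.
As $X$ is generated by $X_1$, the map $H^0(G_0) \to X$ is surjective. Thus $\Cone(g)$ has cohomology only in negative degrees.
Since the quiver has no relations, $\Hom(X,\Cone(g)[1]) = 0$, and the required surjectivity follows.
\end{proof}

Let $W = \kk^d$. Choose a vector space $W'$ of dimension $\dim \fm/d$ and an isomorphism
\begin{equation}\label{iso}
\fm \cong \Hom(W,W').
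\end{equation}
Let $K$ be the kernel of the evaluation map $\fm \otimes W \to W'$, which is surjective. The dimensions of $W'$ and $K$ are divisible by $d$.
By Lemma~\ref{g0} the inclusion $K \subset \fm \otimes W$ lifts to a map $K \to \Hom(X,G_0[1]) \otimes W$. This lift defines a distinguished triangle
\begin{equation*}
G_0 \otimes K^\vee \to G \xrightarrow{\ \rho\ } X \otimes W^\vee \to G_0 \otimes K^\vee[1].
\end{equation*}
Note that $[G]$ is divisible by $d$ in $K_0(\CD)$. Applying $\Hom^\bullet(-,X)$ we get a triangle
\begin{equation*}
K[-1] \to \Hom^\bullet(X,X) \otimes W \xrightarrow{\ \rho^*\ } \Hom^\bullet(G,X),
\end{equation*}
whose first map is, up to sign, the inclusion $K \subset \fm \otimes W$. Therefore
\begin{equation}\label{gx}
\Hom^\bullet(G,X) = W \oplus W'[-1],
\end{equation}
and $\rho^*$ is the identity of $W$ in degree $0$ and the evaluation map in degree $1$.

\begin{proof}[Proof of Proposition~\ref{object}]
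Let $\CT = \Perf(\kk) \times_\phi \CD$ with $\phi = \Hom^\bullet(G,-)$. The objects $E_0 = (\kk,0)$, $E_1 = (0,S_1)$, $E_2 = (0,S_2)$
form a full exceptional collection. The numbers $\chi(E_0,E_i) = -\chi(G,S_i)$, $i=1,2$, and $\chi(E_1,E_2)$ are divisible by $d$.

Put $Q = (W,X,u)$, where $u$ is the inclusion of the first summand in~\eqref{gx}.
By~\eqref{hom} the complex $\Hom^\bullet(Q,Q)$ is the fiber of a map
\begin{equation*}
\End(W) \oplus \kk \oplus \fm[-1] \to \End(W) \oplus \Hom(W,W')[-1].
\end{equation*}
In degree $0$ this map is, up to sign, $(f,c) \mapsto f - c\cdot\id_W$, so it is surjective with one-dimensional kernel.
In degree $1$ it is, up to sign, the isomorphism~\eqref{iso}. Hence $Q$ is exceptional.
Finally, $[Q] = d[E_0] + x_1[E_1] + x_2[E_2]$, which gives the two congruences.
\end{proof}

\subsection{Doubling the object}

\begin{proposition}\label{pair}
There is a smooth and proper category $\CS$ with two full exceptional collections
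\begin{equation*}
\BE = (E'_0,E'_1,E'_2,Q''), \qquad \BF = (E''_0,E''_1,E''_2,Q'),
\end{equation*}
whose Gram matrices are congruent to the identity modulo $d$, and such that
\begin{equation}\label{cong}
[Q'] \equiv [E'_1] \bmod a, \qquad [Q'] \equiv [E'_2] \bmod b.
\end{equation}
\end{proposition}
\begin{proof}
Write $\CT = \langle \CC, Q \rangle$. This presents $\CT$ as the gluing of $\CC$ and $\Perf(\kk)$ along an object of~$\CC$.
Glue two mutually orthogonal copies of $\Perf(\kk)$ to $\CC$ along this same object.
We obtain a category $\CS = \langle \CC,Q',Q'' \rangle$, in which $Q'$ and $Q''$ are orthogonal in both directions, and both
$\CT' = \langle \CC,Q' \rangle$ and $\CT'' = \langle \CC,Q'' \rangle$ are equivalent to $\CT$.
Let $E'_i \in \CT'$ and $E''_i \in \CT''$ correspond to $E_i$.
Since $\CS = \langle \CT',Q'' \rangle = \langle \CT'',Q' \rangle$, both $\BE$ and $\BF$ are full exceptional collections,
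and~\eqref{cong} follows from Proposition~\ref{object}.

The Euler form of $\CT$ is symmetric modulo $d$. Any two of the subcategories $\CC$, $\langle Q' \rangle$, $\langle Q'' \rangle$ are either
orthogonal or contained in a common copy of $\CT$. So the Euler form of $\CS$ is symmetric modulo $d$ as well.
A unitriangular matrix which is symmetric modulo $d$ is congruent to the identity.
\end{proof}

\begin{remark}
Modulo $d$, mutations and shifts change the basis $\BE$ of $K_0(\CS)$ only by permutations and signs.
So~\eqref{cong} shows that $\BE$ and $\BF$ are not related by mutations and shifts.
\end{remark}

\section{Relations between types}

\subsection{Relations over an open set}

\begin{definition}
For an open $U \subset T$ let $\FR(U) \subset \ZZ[\Br(T)]$ be the set of differences $\type(\CB) - \type(\CA)$, where $\CA$ and $\CB$ are
$T$-linear categories with chosen full twisted exceptional collections, for which there is a functor $\CB \to \CA$ that is an equivalence over $U$.
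\end{definition}

We stress that the categories and the functor are defined over all of $T$. The set $\FR(U)$ is an ideal.
Indeed, we can take Cartesian products of functors, replace a functor by its adjoint, and tensor with $\CL_\xi$.
The ideal $\FR(T)$ consists of the differences of types of two collections in one category.

\begin{theorem}\label{product}
For open sets $U_1,U_2 \subset T$ one has $\FR(U_1) \cdot \FR(U_2) \subset \FR(U_1 \cup U_2)$.
\end{theorem}
\begin{proof}
Let $f \colon \CB_1 \to \CA_1$ be an equivalence over $U_1$, and let $g \colon \CB_2 \to \CA_2$ be an equivalence over~$U_2$.
Put $\CA = \CA_1 \otimes \CA_2$ and $\CB = \CB_1 \otimes \CB_2$. Let $\CG$ be the category of triples
\begin{equation*}
M \in \CA_1 \otimes \CB_2, \qquad N \in \CB_1 \otimes \CA_2, \qquad u \colon (1 \otimes g)(M) \to (f \otimes 1)(N).
\end{equation*}
It is the gluing of $\CA_1 \otimes \CB_2$ and $\CB_1 \otimes \CA_2$ along $(1 \otimes g)^! \circ (f \otimes 1)$. Consider the functors
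\begin{align*}
i &\colon \CB \to \CG, & i(B) &= \big((f \otimes 1)(B),\ (1 \otimes g)(B),\ \id\big),\\
q &\colon \CG \to \CA, & q(M,N,u) &= \Cone(u),
\end{align*}
and put $j = q^!$. Formula~\eqref{taut} gives a functor $\Pi \colon \CG' = \CA \times_{j^! i} \CB \to \CG$.
Both categories have full twisted exceptional collections, and
\begin{equation*}
\type(\CG') - \type(\CG) = \big(\type(\CB_1) - \type(\CA_1)\big)\big(\type(\CB_2) - \type(\CA_2)\big).
\end{equation*}
So it is enough to check that $\Pi$ is an equivalence over $U_1$ and over $U_2$.

Over $U_1$ we use $f$ to identify $\CG$ with the category of triples $(B,A,\bar g(B) \to A)$, where $B \in \CB$, $A \in \CA$,
and $\bar g = f \otimes g$. The functor $i$ is an equivalence onto the subcategory of triples with invertible arrow, which is the kernel of $q$.
The right adjoint of $q$ is $A \mapsto (0,A,0)$, and it is fully faithful.

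Over $U_2$ we use $g$ to identify $\CG$ with the category of triples $(A,B,A \to \bar f(B))$, where $\bar f = f \otimes g$.
Again $i$ is an equivalence onto the kernel of $q$. This time $q$ has the fully faithful left adjoint $A \mapsto (A[-1],0,0)$.
Hence its right adjoint $j$ is fully faithful too.

In both cases the fiber of the unit $\id \to jq$ takes values in the kernel of $q$, and $\Hom^\bullet(i(B),j(A)) = \Hom^\bullet(qi(B),A) = 0$.
Thus $\CG = \langle j(\CA),i(\CB) \rangle$ over each $U_s$, and there $\Pi$ is an equivalence.
\end{proof}

\subsection{Extension from an open set}

Let $\alpha,\beta \in \Br(T)$ be nonzero Zariski locally trivial classes of coprime orders. By Lemma~\ref{rank} there are twisted perfect complexes
$V_\alpha \in \CL_\alpha$ and $V_\beta \in \CL_\beta$ of coprime ranks $a,b \ge 2$.
Call an open set $U$ {\sf small} if $\alpha$ and $\beta$ can be trivialized on $U$ so that $V_\alpha|_U$ and $V_\beta|_U$ have classes
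$a[\CO_U]$ and $b[\CO_U]$ in $K_0(U)$. Every point has a small neighborhood, since a perfect complex is locally a finite complex of free modules.

Fix a small $U$ and such trivializations. For $c = (r,s) \in \ZZ^2$ put $\CL_c = \CL_{r\alpha+s\beta}$, with the induced
identification $(\CL_c)_U = \Perf(U)$. Taking tensor products of $V_\alpha$, $V_\beta$ and their duals, we see that
\begin{equation}\label{lift}
a^{|r|}b^{|s|}[\CO_U] \ \text{ lies in the image of } \ K_0(\CL_c) \to K_0(U).
\end{equation}

\begin{definition}
A {\sf coloring} of an exceptional collection $F_1,\dots,F_n$ over $\kk$ is a choice of vectors $c_i = (r_i,s_i) \in \{0,1\}^2$, such that
$\chi(F_i,F_j)$ is divisible by $a$ whenever $r_i \ne r_j$, and by $b$ whenever $s_i \ne s_j$.
\end{definition}

\begin{proposition}\label{extend}
Let $\CG^0$ be a smooth and proper category over $\kk$ with a colored full exceptional collection $F_1,\dots,F_n$.
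Then there are a $T$-linear category $\CG = \langle \CL_{c_1},\dots,\CL_{c_n} \rangle$ and an equivalence $\CG_U \simeq \CG^0 \otimes_\kk \Perf(U)$,
whose restriction to the $i$-th component $(\CL_{c_i})_U = \Perf(U)$ is $F_i \otimes -$.
\end{proposition}
\begin{proof}
We argue by induction on $n$, the case $n=1$ being clear. Let $\CG'$ be the category already constructed for $F_1,\dots,F_{n-1}$.
The category $\CG^0$ is the gluing of $\langle F_1,\dots,F_{n-1} \rangle$ and $\Perf(\kk)$ along an object $R$ with
$\Hom^\bullet(F_i,R) = \Hom^\bullet(F_i,F_n)[1]$ for $i<n$. It is enough to extend $R \otimes \CO_U$ to an object of $\CG' \otimes \CL_{-c_n}$.
Such an object is a functor $\CL_{c_n} \to \CG'$, and we let $\CG$ be the gluing along it.

Write $[R] = \sum_{i<n} m_i[F_i]$. Modulo $a$ the Gram matrix of $F_1,\dots,F_{n-1}$ is invertible and block diagonal with respect to the values of $r_i$.
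Moreover, $\chi(F_i,R) \equiv 0 \bmod a$ if $r_i \ne r_n$. Hence $a$ divides $m_i$ if $r_i \ne r_n$.
In the same way $b$ divides $m_i$ if $s_i \ne s_n$. As $a$ and $b$ are coprime, \eqref{lift} shows that $m_i[\CO_U]$ comes from $K_0(\CL_{c_i-c_n})$.
The categories $\CL_{c_i-c_n}$ are the components of $\CG' \otimes \CL_{-c_n}$. So the class of $R \otimes \CO_U$ extends,
and Lemma~\ref{thomason} applies.
\end{proof}

\begin{theorem}\label{nil}
Let $\alpha,\beta \in \Br(T)$ be Zariski locally trivial classes of coprime orders. Then some power of
\begin{equation*}
x_{\alpha,\beta} = (1-[\alpha])(1-[\beta])
\end{equation*}
lies in $\FR(T)$.
\end{theorem}
\begin{proof}
We may assume that $\alpha$ and $\beta$ are nonzero. Let $a$, $b$ be as above, and let $\CS$, $\BE$, $\BF$ be given by Proposition~\ref{pair}.
The gluing $\CG^0 = \CS \times_{\id} \CS$ has a full exceptional collection of length eight, consisting of $\BE$ in the first copy of $\CS$
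followed by $\BF$ in the second. Assign the colors
\begin{equation*}
E'_1 \mapsto (1,0), \qquad E'_2 \mapsto (0,1), \qquad Q' \mapsto (1,1),
\end{equation*}
and $(0,0)$ to the five other members.

This is a coloring. Inside $\BE$ and inside $\BF$ all off-diagonal Euler characteristics are divisible by $ab$.
For $E \in \BE$ and $F \in \BF$ the Euler characteristic in $\CG^0$ is $-\chi(E,F)$, where $\chi$ is computed in $\CS$. By~\eqref{cong},
\begin{equation*}
\chi(E'_1,F) \equiv \chi(Q',F) \equiv 0 \ \text{ for } F \ne Q', \qquad
\chi(E,Q') \equiv \chi(E,E'_1) \equiv 0 \ \text{ for } E \ne E'_1
\end{equation*}
modulo $a$. The same holds modulo $b$ with $E'_2$ in place of $E'_1$.

For a small open set $U$, Proposition~\ref{extend} gives a category $\CG = \langle \CA,\CB \rangle$, where $\CA$ is generated by the first four
components and $\CB$ by the last four. Over $U$ the gluing functor $\CB \to \CA$ is, up to shift, the identity of $\CS \otimes_\kk \Perf(U)$. Therefore
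\begin{equation*}
x_{\alpha,\beta} = (3 + [\alpha+\beta]) - (2 + [\alpha] + [\beta]) = \type(\CB) - \type(\CA) \in \FR(U).
\end{equation*}
If $T$ is covered by $m$ small open sets, then $x_{\alpha,\beta}^m \in \FR(T)$ by Theorem~\ref{product}.
\end{proof}

\section{The necessary and sufficient condition}

For $y \in \ZZ[\Br(T)]$ and a prime $p$, let $y_p$ be the image of $y$ under the projection of $\Br(T)$ onto its $p$-primary part.

\begin{proposition}\label{necessary}
If $y \in \FR(T)$, then $y_p = 0$ for every prime $p$.
\end{proposition}
\begin{proof}
Let $\CC$ have two full twisted exceptional collections, with classes $\xi_i$ and $\eta_j$.
Compose the embedding of $\CL_{\eta_j}$ with the right adjoint of the embedding of $\CL_{\xi_i}$.
This functor is given by a $(\xi_i-\eta_j)$-twisted perfect complex. Let $r_{ij}$ be its rank.
At a geometric point of $T$ we obtain two full exceptional collections $(E_i)$ and $(F_j)$ in the fiber of $\CC$, and $r_{ij} = \chi(E_i,F_j)$.
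So $(r_{ij})$ is a square matrix with determinant $\pm 1$. For each $p$ there is thus a permutation $\sigma$ such that all $r_{i\sigma(i)}$ are prime to $p$.
By Lemma~\ref{rank}(1) the classes $\xi_i$ and $\eta_{\sigma(i)}$ have the same $p$-primary component.
\end{proof}

\begin{theorem}\label{sufficient}
Let $y \in \ZZ[\Br(T)]$ be a combination of Zariski locally trivial classes with $y_p = 0$ for every prime $p$.
Then $Ny \in \FR(T)$ for some integer $N \ge 1$.
\end{theorem}
\begin{proof}
The classes occurring in $y$ generate a finite group $\Gamma$, all of whose elements are Zariski locally trivial.
Let $I \subset \ZZ[\Gamma]$ be the ideal $\FR(T) \cap \ZZ[\Gamma]$. Since $\mathbb{C}[\Gamma]$ is a product of fields, it suffices to show that
every complex character $\psi$ of $\Gamma$ which vanishes on $I$ vanishes on $y$. Indeed, then $y \in I \otimes \mathbb{C}$, and hence $y \in I \otimes \QQ$.

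Suppose that $\psi$ is nontrivial on two different primary components of $\Gamma$. Then $\psi(\alpha) \ne 1$ and $\psi(\beta) \ne 1$ for some
$\alpha,\beta \in \Gamma$ of coprime orders. So $\psi$ vanishes on no power of $x_{\alpha,\beta}$, and by Theorem~\ref{nil} it does not vanish on $I$.
Thus a character vanishing on $I$ factors through the $p$-primary part of $\Gamma$ for some $p$, and $\psi(y) = \psi(y_p) = 0$.
\end{proof}

Taking $y = x_{\alpha,\beta}$ proves Corollary~\ref{k2}. To prove Theorem~\ref{main} we have to realize our categories geometrically.
The next statement is a twisted relative form of a construction of Orlov~\cite{Or}.

We use the following description of Severi--Brauer schemes \cite{Be,BS}. Let $\CV$ be a $\theta$-twisted vector bundle of rank $r$ on $Y$.
The scheme $\pi \colon \PP(\CV) \to Y$ carries a $\theta$-twisted line bundle $\CO(1)$ with $\pi_*\CO(1) = \CV$, and
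\begin{equation}\label{sb}
\Perf(\PP(\CV)) = \langle \Perf(Y),\ \Perf(Y,-\theta)(1),\ \dots,\ \Perf(Y,-(r-1)\theta)(r-1) \rangle.
\end{equation}
Call a tower of Severi--Brauer schemes $Y \to T$ {\sf good} if all its classes $\theta$ are pulled back from $T$.
By~\eqref{sb}, a good tower has a full twisted exceptional collection whose first member is the pullback of $\Perf(T)$.

\begin{proposition}\label{tower}
Let $\CC$ have a full twisted exceptional collection. Then there are a good tower $Y \to T$ and a decomposition
$\Perf(Y) = \langle \CC,\CC' \rangle$, in which $\CC'$ has a full twisted exceptional collection.
\end{proposition}
\begin{proof}
We use induction on the length, starting with $Y=T$ for $\CC=0$. Write $\CC = \CC_0 \times_\phi \CL_\xi$, and let $Y$ be a tower for $\CC_0$.
The functor $\phi \colon \CL_\xi \to \CC_0 \subset \Perf(Y)$ is given by a $(-\xi)$-twisted perfect complex $G$ on $Y$.
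Since $Y$ is quasi-projective, we can represent $G$ by a complex $G^s \to \dots \to G^t$ of twisted vector bundles.

Suppose that $t>s$. Pull the complex back to $Y \times \PP^1$, and add in degree $t-1$ the summand $G^t \boxtimes \CO(-1)^{\oplus 2}$,
mapping onto $G^t \boxtimes \CO$. The pushforward to $Y$ is still $G$. The last differential is now surjective, so the new complex is quasi-isomorphic to a
shorter complex of twisted bundles. We repeat this step until one term is left. Then we multiply by $\PP^1$ once more and add a summand
$V \boxtimes \CO(-1)^{\oplus 2}$, with $V$ a nonzero $(-\xi)$-twisted bundle. The result is a twisted bundle $\CV$ of rank at least $2$ on
$Y_1 = Y \times (\PP^1)^m$ whose pushforward to $Y$ is a shift of $G$.

Let $Y_2 = \PP(\CV)$. By~\eqref{sb} the category $\Perf(Y_2)$ has a full twisted exceptional collection which begins with the pullback of the collection of $\CC_0$,
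and which contains $\CL_\xi(1)$ as the first member of the second block. For $C \in \CC_0$ and $F \in \CL_\xi$ adjunction identifies
$\Hom^\bullet(C,F(1))$ with a shift of $\Hom^\bullet(C,\phi(F))$. More precisely, the gluing functor of $\langle \CC_0,\CL_\xi(1) \rangle$ is a shift of $\phi$,
so this subcategory is equivalent to $\CC$. It remains to mutate the members lying between $\CC_0$ and $\CL_\xi(1)$ to the right through $\CL_\xi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $u = \sum [\xi_i]$ and $v = \sum [\eta_i]$. Condition (1) says that $(u-v)_p = 0$ for all $p$.
So (2) implies (1) by Proposition~\ref{necessary}.

Conversely, assume (1). By Theorem~\ref{sufficient} there is a category with two collections of types $t$ and $t'$, where $t - t' = N(u-v)$.
Multiply it by the Cartesian product of the categories $\CL_{\eta_i}$, each taken $N$ times.
We obtain a category $\CC$ with collections of types $t + Nv = Nu + t'$ and $Nv + t'$.
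Now apply Proposition~\ref{tower}, and complete both collections by the same collection of $\CC'$.
\end{proof}

\section{An example}

Let $T$ be the projective toric surface whose fan has the rays
\begin{equation*}
v_1 = (1,0), \qquad v_2 = (1,6), \qquad v_3 = -v_1, \qquad v_4 = -v_2.
\end{equation*}
Brauer groups of toric varieties were computed by DeMeyer and Ford \cite{DF}. We only need the following simple case.

\begin{lemma}\label{br6}
The group $\Br(T)$ contains a Zariski locally trivial class of order $6$.
\end{lemma}
\begin{proof}
By Hilbert's Theorem 90 and the Leray spectral sequence, $H^2_{\mathrm{Zar}}(T,\CO^*)$ embeds into $H^2_{\text{\'et}}(T,\mathbb{G}_m)$.
Its image consists of Zariski locally trivial classes. The sheaves of nonzero rational functions and of Weil divisors on $T$ are flasque.
The quotient of the latter by the sheaf of Cartier divisors is the sum of the local class groups at the four torus fixed points $t_i$. Hence
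\begin{equation*}
H^2_{\mathrm{Zar}}(T,\CO^*) \cong \mathsf{Coker}\Big( \Cl(T) \to \bigoplus_{i=1}^4 \Cl(\CO_{T,t_i}) \Big).
\end{equation*}
Each local class group is $\ZZ/6$. The group $\Cl(T)$ is generated by the invariant divisors $D_i$, and the local classes of $\sum n_iD_i$ are
\begin{equation*}
(n_1-n_2,\ \ n_2+n_3,\ \ n_3-n_4,\ \ n_4+n_1) \in (\ZZ/6)^4.
\end{equation*}
These vectors form the kernel of the surjection $(z_1,z_2,z_3,z_4) \mapsto z_1+z_2-z_3-z_4$. So the cokernel is $\ZZ/6$,
and by Gabber's theorem its generator lies in $\Br(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{toric}]
Write the class of Lemma~\ref{br6} as $\alpha+\beta$, with $\alpha$ of order $2$ and $\beta$ of order $3$.
Both are multiples of this class, so they are Zariski locally trivial. The two lists in~\eqref{basic} satisfy condition (1) of Theorem~\ref{main}.
In the resulting pair of collections, the first has $N$ more members with a class of order $6$ than the second.
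\end{proof}

\end{document}
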